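\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\LARGE\textbf{A short proof of the Aharonov--Casher theorems for Dirac operators with APS boundary condition}\par}
\medskip
{\small Claude. Autonomous unpublished manuscript}
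\end{center}

\begin{abstract}
Fialov\'a counted the zero modes of the magnetic Dirac operator with Atiyah--Patodi--Singer boundary condition on a plane, a disc and a sphere with circular holes. We give a short proof of all three results. The boundary condition is replaced by a bound on the modulus of the zero mode at the centre of each hole. This bound is independent of the gauge and of the coordinates, and it reduces the count to Liouville's theorem.
\end{abstract}

\noindent\textbf{key words:} Aharonov--Casher theorem, zero modes, Dirac operator, APS boundary condition

\section*{Notation}

\begin{tabular}{l l}
$u^+$, $u^-$ & Spin up and spin down components of a spinor $u$\\
$\sigma_1,\sigma_2,\sigma_3$ & Pauli matrices\\
$(r,\phi)$ & Polar coordinates about the centre of the circle under consideration\\
$f\asymp g$ & The ratio $f/g$ lies between two positive constants\\
$\floor{y}$ & The largest integer \emph{strictly} smaller than $y$, as in \cite{F}
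\end{tabular}

\section{Introduction}

Aharonov and Casher (AC) showed in \cite{AC} that a compactly supported magnetic field of flux $\Phi\neq0$ in the plane produces $\floor{|\Phi|/2\pi}$ zero modes of the Dirac operator, all of one chirality. Fialov\'a \cite{F} found the analogues for a plane, a disc and a sphere with circular holes, under the Atiyah--Patodi--Singer (APS) boundary condition. These are Thms.~\ref{thm:plane}, \ref{thm:disc} and \ref{thm:sphere} below. The statements are hers, and our purpose is to simplify their proof.

In the AC gauge a zero mode has components $\ee^{\pm h}g^\pm$, where $h$ is a scalar potential and $g^+$, $\overline{g^-}$ are analytic. The work lies in translating the boundary condition into a property of $g^\pm$. In \cite{F}, which contains the only proof known to us, this is done by computing the boundary values in that gauge. One completes $\pm h$ to (anti)analytic functions by auxiliary path integrals, multiplies the resulting series by those of $g^\pm$, and estimates the products in the norm of the trace space. The outer circle of the disc needs a second such construction, with an asymptotic analysis at infinity. The sphere needs, in addition, the transformation law of spinors under M\"obius maps.

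\bigskip

We avoid these steps by looking only at the moduli $|u^\pm|$. Near a boundary circle there is a gauge in which the problem is rotationally symmetric. In it, a term of a zero mode of size $r^q$ is an eigenvector of the boundary operator, with eigenvalue proportional to $q+\frac12$. The APS condition therefore says that the zero mode continues into the hole with
\[
|u^+|=o(r^{-1/2})\,,\qquad |u^-|=O(r^{-1/2})
\]
at the centre. These bounds contain neither the flux nor any phase. Hence each circle may be examined in its own gauge and its own coordinates, and the results never have to be transformed back. The outer circle of the disc gives the same bounds at infinity.

The ideas behind this have earlier sources. Atiyah, Patodi and Singer \cite[Sec.~3]{APS} interpreted their condition, for a product collar, as a growth condition on an attached half-cylinder. This interpretation is recalled in the introduction of \cite{F}. Our Lem.~\ref{le:key} is its version for a punctured disc, which is conformal to a half-cylinder. Rotationally symmetric problems were solved by separation of variables in \cite{FGS} for a disc and in \cite{BDS} for an annulus. The latter paper also finds the threshold $r^{-1/2}$, for one solenoid in the limit of a shrinking hole. Counting zero modes by their behaviour at point fluxes is familiar from \cite{EV,GS}. From \cite{F} we keep the normalization of the fluxes and the aim of showing that $g^+$ and $\overline{g^-}$ are entire, but we rely on none of the results proved there.

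\bigskip

The rest of this section fixes the setting. Sec.~\ref{sec:main} treats the plane and the disc, and Sec.~\ref{sec:sphere} the sphere.

\subsection{Dirac operator and the APS boundary condition}

Let $M$ be a complete oriented Riemannian surface with compact boundary. Consider a Spin$^c$ spinor bundle over $M$ with Hermitian Clifford multiplication $\sigma$ and Spin$^c$ connection $\nabla$. The Dirac operator and its canonical boundary operator are
\[
D=-\ii\sum_{k=1,2}\sigma(e^k)\nabla_{e_k}\,,\qquad
A=\sigma(\nu)\sigma(\xi)\nabla_{\xi}-\frac\kappa2\,.
\]
Here $(e_k)$ is an orthonormal frame with dual frame $(e^k)$. The inner unit normal $\nu$ and the unit tangent $\xi$ of $\p M$ are identified with their duals, and $\nabla^{LC}_\xi\nu=\kappa\xi$. The operator $A$ preserves chirality. We call an eigenvector of $A$ of definite chirality \textbf{admissible} if its eigenvalue is negative, or if its eigenvalue is zero and it has spin down. This is the choice made in \cite{F}.

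The definition of the domain rests on the trace theorem \cite[Thm.~1.7]{BB}. Smooth compactly supported spinors, not necessarily vanishing on $\p M$, are dense in $\dom(D^{\max})=\{u\in L^2\mid Du\in L^2\}$ in the graph norm. Their restriction to $\p M$ extends to a bounded map $\gamma_0:\dom(D^{\max})\to\check H(A)$. Here $\check H(A)$ is the sum of the negative spectral subspace of $A$ in $H^{1/2}$ and the non-negative one in $H^{-1/2}$.

A spinor $u$ satisfies the \textbf{APS boundary condition} if only admissible eigenvectors occur in the expansion of $\gamma_0u$. This is a separate condition on each component of $\p M$, and it involves $u$ only near that component. We write $D^{\APS}$ for the corresponding restriction of $D^{\max}$. Its \textbf{zero modes} are the elements of its kernel, and their number is the dimension of the kernel.

\subsection{Magnetic field and gauge}

On a flat domain in $\Cb$ we take $\sigma(\dd x)=\sigma_1$, $\sigma(\dd y)=\sigma_2$ and $\nabla=\dd-\ii\alpha$ with a smooth real one-form $\alpha$, and we write $D=D_\alpha$. In polar coordinates, and on a boundary circle $r=R$,
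\begin{equation}\label{eq:polar}
D_\alpha=-\ii\sigma(\dd r)\Big(\nabla_{\p_r}+\frac{\ii\sigma_3}{r}\nabla_{\p_\phi}\Big)\,,\qquad
A=\frac{\eps}{R}\Big(\ii\sigma_3\nabla_{\p_\phi}-\frac12\Big)\,,
\end{equation}
where $\eps=1$ if $M$ lies outside the circle and $\eps=-1$ if it lies inside.

If $\alpha-\alpha'$ is closed and has periods in $2\pi\Zb$, then $U=\exp\big(\ii\int(\alpha-\alpha')\big)$ is single-valued and $(\dd-\ii\alpha)U=U(\dd-\ii\alpha')$. So the \textbf{gauge transformation} $u\mapsto Uu$ intertwines the two Dirac operators and the two boundary operators. It thus preserves the APS condition, and it leaves $|u^\pm|$ unchanged.

For a real function $h$ put $\alpha_h=\p_yh\,\dd x-\p_xh\,\dd y$. Then $\dd\alpha_h=-\Delta h\,\dd x\wedge\dd y$, and we have the AC factorization
\[
D_{\alpha_h}=-2\ii\begin{pmatrix}0&\ee^{-h}\p_z\,\ee^{h}\\ \ee^{h}\p_{\bar z}\,\ee^{-h}&0\end{pmatrix}.
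\]
Consequently, also for distributional solutions,
\begin{equation}\label{eq:AC}
D_{\alpha_h}u=0\quad\Longleftrightarrow\quad u^\pm=\ee^{\pm h}g^\pm\ \text{ with $g^+$ and $\overline{g^-}$ analytic.}
\end{equation}

\subsection{Problem setup}

Let $M$ be obtained from $\Cb$, or from a closed disc centred at the origin, by removing $N\geq0$ open discs $\Omega_j$ with centres $w_j$. The closures of the holes are disjoint and do not meet the outer circle. Let $\alpha$ be smooth on $M$, with $\dd\alpha=B_0\,\dd x\wedge\dd y$ and $B_0$ compactly supported in the interior of $M$. The field inside the holes is arbitrary, and its fluxes are $\Phi_j=\oint_{\p\Omega_j}\alpha$. Let $\Phi_j'\in[-\pi,\pi)$ be congruent to $\Phi_j$ modulo $2\pi$, and put
\[
\Phi_0=\int_M\dd\alpha\,,\qquad \Phi=\Phi_0+\sum_{j=1}^N\Phi_j'\,,\qquad
\mu_j=\frac{\Phi_j'}{2\pi}\,,\qquad \mu=\frac{\Phi}{2\pi}\,.
\]
We use the scalar potential
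\begin{equation}\label{eq:h}
h(z)=-\frac1{2\pi}\int\log|z-z'|\,B_0(z')\,\dd x'\dd y'-\sum_{j=1}^N\mu_j\log|z-w_j|\,,
\end{equation}
which is smooth on $\Cb\setminus\{w_1,\dots,w_N\}$ and satisfies
\begin{equation}\label{eq:size}
\ee^{h}\asymp|z-w_j|^{-\mu_j}\quad\text{near }w_j\,,\qquad \ee^{h}\asymp|z|^{-\mu}\quad\text{near }\infty\,.
\end{equation}
The form $\alpha-\alpha_h$ is closed on $M$. Its periods over the circles $\p\Omega_j$, which generate the first homology of $M$, are $\Phi_j-\Phi_j'\in2\pi\Zb$. After a gauge transformation we may thus assume that $\alpha=\alpha_h$. The vector potential is then defined on all of $\Cb\setminus\{w_1,\dots,w_N\}$, and it is closed off the support of $B_0$.

\section{Main results}\label{sec:main}

\begin{theorem}[\cite{F}]\label{thm:plane}
Let $M$ be the plane with holes. If $\Phi=0$, then $D^{\APS}$ has no zero modes. Otherwise it has
\[
\floor{\frac{|\Phi|}{2\pi}}
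\]
of them, all with spin up if $\Phi>0$ and all with spin down if $\Phi<0$.
\end{theorem}

\begin{theorem}[\cite{F}]\label{thm:disc}
Let $M$ be the disc with holes. Then $D^{\APS}$ has
\[
\left|\floor{\frac{\Phi}{2\pi}+\frac12}\right|
\]
zero modes, all with spin up if $\Phi>0$ and all with spin down if $\Phi<0$.
\end{theorem}

The proofs also identify the zero modes. They are the spinors \eqref{eq:AC} in which $g^+$ and $\overline{g^-}$ are polynomials with degrees restricted by \eqref{eq:deg_plane} on the plane and by \eqref{eq:deg_disc} on the disc.

\subsection{The boundary condition as a growth condition}

\begin{definition}
A spinor $u$ is \textbf{tame} at $w\in\Cb\cup\{\infty\}$ if
\[
r^{1/2}|u^+|\to0\quad\text{and}\quad r^{1/2}|u^-|\ \text{stays bounded}\qquad\text{as }z\to w\,,
\]
where $r=|z-w|$ for finite $w$ and $r=|z|$ for $w=\infty$.
\end{definition}

Let $C=\{r=R\}$ be a boundary circle, and let $\mathcal A\subset M$ be a thin open annulus between $C$ and a concentric circle $\{r=R'\}$. If $\eps=1$, let $w$ be the centre of $C$ and $V=\{0<r<R'\}$. If $\eps=-1$, let $w=\infty$ and $V=\{R'<r<\infty\}$.

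\begin{lemma}\label{le:key}
Let $\alpha$ be closed on $V$, and let $u\in L^2(\mathcal A;\Cb^2)$ solve $D_\alpha u=0$. Then $u$ satisfies the APS condition on $C$ if and only if it extends to a solution on $V$ that is tame at $w$.
\end{lemma}

\begin{proof}
Both properties are gauge invariant. Since $\alpha$ is closed, it differs on $V$ from some $c\,\dd\phi$ by an exact form, so we may assume $\alpha=c\,\dd\phi$. Then \eqref{eq:AC} applies with the potential $-c\log r$, and Laurent's theorem gives on $\mathcal A$
\begin{equation}\label{eq:series}
u^\pm=\sum_{n\in\Zb}a_n^\pm\,r^{\pm(n-c)}\,\ee^{\ii n\phi}\,.
\end{equation}

The Fourier coefficients of $\gamma_0u$ are obtained by setting $r=R$ in \eqref{eq:series}. Indeed, for $v\in\dom(D^{\max})$ let $v_n^\pm(r)$ be the $n$-th Fourier coefficient of $v^\pm$ on the circle of radius $r$. By \eqref{eq:polar}, the graph norm of $v$ controls the $L^2$ norms of $v_n^\pm$ and of $\p_rv_n^\pm\mp\frac{n-c}{r}v_n^\pm$ between $R$ and $R'$. It therefore controls the $H^1$ norm of $v_n^\pm$, and hence the value $v_n^\pm(R)$. This value is the Fourier coefficient of $\gamma_0v$ for smooth $v$, and so for all $v$ by density.

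Consider a term of \eqref{eq:series} and call $q=\pm(n-c)$ its exponent. On $C$ it is, by \eqref{eq:polar}, an eigenvector of $A$ with eigenvalue
\[
\frac{\eps}{R}\Big(\pm(c-n)-\frac12\Big)=-\frac{\eps}{R}\Big(q+\frac12\Big)\,.
\]
The APS condition thus states that
\begin{equation}\label{eq:exponents}
\eps\big(q+\tfrac12\big)>0\ \text{ for every non-zero term of }u^+,\qquad
\eps\big(q+\tfrac12\big)\geq0\ \text{ for every non-zero term of }u^-.
\end{equation}
Note that $\eps(q+\frac12)>0$ exactly when $r^{q+1/2}\to0$ as $z\to w$, and $\eps(q+\frac12)\geq0$ exactly when $r^{q+1/2}$ stays bounded.

If \eqref{eq:exponents} holds, both Laurent series have at most a pole at $w$. They therefore converge on all of $V$, and near $w$ each component is bounded by a multiple of its leading term. So the extension is tame. Conversely, if $u$ has a tame extension, then \eqref{eq:series} holds on $V$, and Cauchy's estimate
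\[
|a_n^\pm|\,r^{q+1/2}\leq r^{1/2}\max_\phi|u^\pm(r,\phi)|
\]
yields \eqref{eq:exponents} as $z\to w$.
\end{proof}

From now on we work in the gauge $\alpha=\alpha_h$. The next proposition holds for any distinct points $w_j$ in \eqref{eq:h}.

\begin{prop}\label{prop:entire}
The solutions of $D_{\alpha_h}u=0$ on $\Cb\setminus\{w_1,\dots,w_N\}$ that are tame at every $w_j$ are precisely the spinors $u^\pm=\ee^{\pm h}g^\pm$ with $g^+$ and $\overline{g^-}$ entire.
\end{prop}

\begin{proof}
Write $u$ as in \eqref{eq:AC}. By \eqref{eq:size}, tameness at $w_j$ means that
\[
g^+=o(r^{\mu_j-1/2})\,,\qquad g^-=O(r^{-\mu_j-1/2})\,,\qquad r=|z-w_j|\to0\,.
\]
Recall that $-\frac12\leq\mu_j<\frac12$. Hence these bounds imply $g^\pm=o(r^{-1})$, which makes the singularity removable. Conversely, bounded functions $g^\pm$ satisfy them.
\end{proof}

\subsection{Proof for the plane with holes}

\begin{proof}[Proof of Thm.~\ref{thm:plane}]
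By Lem.~\ref{le:key} and Prop.~\ref{prop:entire}, the zero modes are the spinors $u^\pm=\ee^{\pm h}g^\pm$, with $g^+$ and $\overline{g^-}$ entire, that are square integrable near infinity. Let $b_n^\pm$ be the Taylor coefficients of $g^\pm$. For large $\rho$, \eqref{eq:size} and Parseval's identity give
\[
\int_{|z|>\rho}|u^\pm|^2\asymp\sum_{n\geq0}|b_n^\pm|^2\int_\rho^\infty r^{2n\mp2\mu+1}\,\dd r\,.
\]
This is finite if and only if $g^+$ and $\overline{g^-}$ are polynomials with
\begin{equation}\label{eq:deg_plane}
\deg g^+<\mu-1\,,\qquad \deg \overline{g^-}<-\mu-1\,,
\end{equation}
where $\deg0=-\infty$. So $g^-=0$ if $\mu\geq0$, and $g^+=0$ if $\mu\leq0$. For $\mu\neq0$ the remaining polynomial has $\floor{|\mu|}$ free coefficients.
\end{proof}

\subsection{Proof for the disc with holes}

\begin{prop}\label{prop:count}
Put $m=\floor{\mu+\frac12}$. The solutions of $D_{\alpha_h}u=0$ on $\Cb\setminus\{w_1,\dots,w_N\}$ that are tame at every $w_j$ and at $\infty$ form a space of dimension $|m|$. They have spin up if $\mu>0$ and spin down if $\mu<0$.
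\end{prop}

\begin{proof}
Write $u$ as in Prop.~\ref{prop:entire}. By \eqref{eq:size}, tameness at $\infty$ means that $g^+=o(|z|^{\mu-1/2})$ and $g^-=O(|z|^{-\mu-1/2})$. By Liouville's theorem this holds if and only if $g^+$ and $\overline{g^-}$ are polynomials with
\begin{equation}\label{eq:deg_disc}
\deg g^+<\mu-\tfrac12\,,\qquad \deg\overline{g^-}\leq-\mu-\tfrac12\,.
\end{equation}
In particular, $g^-=0$ if $\mu\geq0$, and $g^+=0$ if $\mu\leq0$. Since $m<\mu+\frac12\leq m+1$, the conditions \eqref{eq:deg_disc} read $\deg g^+<m$ and $\deg\overline{g^-}<-m$. This leaves $|m|$ free coefficients.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:disc}]
Lem.~\ref{le:key}, applied to the inner circles and to the outer circle, identifies the zero modes with the solutions counted in Prop.~\ref{prop:count}.
\end{proof}

\section{Aharonov--Casher on a sphere with holes}\label{sec:sphere}

Let $M=\Sb^2\setminus\bigcup_{j\leq N}\Omega_j$, where the $\Omega_j$ are $N\geq1$ open spherical discs with centres $p_j$ and disjoint closures. We use the spinor bundle of the round sphere with the connection $\nabla=\nabla^{\mathrm{spin}}-\ii\alpha$. As before, $\alpha$ is a smooth real one-form on $M$ and $\dd\alpha$ is supported in the interior. The fluxes $\Phi_0$, $\Phi_j$, $\Phi_j'$ are defined as in the flat case. The condition $\Phi_0+\sum_{j=1}^N\Phi_j=0$ imposed in \cite{F} is then Stokes' theorem. Put
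\[
\widehat\Phi=\Phi_0+\sum_{j=1}^{N-1}\Phi_j'\,.
\]

\begin{theorem}[\cite{F}]\label{thm:sphere}
On the sphere with holes, $D^{\APS}$ has
\[
\left|\floor{\frac{\widehat\Phi}{2\pi}+\frac12}\right|
\]
zero modes, all with spin up if $\widehat\Phi>0$ and all with spin down if $\widehat\Phi<0$.
\end{theorem}

In any orientation preserving stereographic coordinate $z=r\ee^{\ii\phi}$, the metric is $W^2|\dd z|^2$ with $W(r)=(1+r^2/4)^{-1}$. In the associated unitary spinor frame one has (see \cite[Sec.~4]{ES})
\[
\sigma(W\dd x)=\sigma_1\,,\qquad\sigma(W\dd y)=\sigma_2\,,\qquad
\nabla=\dd-\ii\alpha-\frac{\ii\sigma_3}{2}\,\frac{rW'}{W}\,\dd\phi\,.
\]
A boundary circle $r=R$ has curvature $\kappa=\eps\big(\frac1{RW}+\frac{W'}{W^2}\big)$. In $A$, the last term of $\nabla$ contributes $\eps W'/(2W^2)$, which cancels the second term of $-\kappa/2$. In terms of the flat operators \eqref{eq:polar} we get
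\begin{equation}\label{eq:conformal}
D=W^{-3/2}D_\alpha W^{1/2}\,,\qquad A=W(R)^{-1}A_{\mathrm{flat}}\quad\text{on }\{r=R\}\,.
\end{equation}
So $u$ solves $Du=0$ if and only if $W^{1/2}u$ solves the flat equation. On a circle \emph{centred at the origin of the coordinate}, $u$ satisfies the APS condition if and only if $W^{1/2}u$ satisfies the flat one.

\begin{proof}[Proof of Thm.~\ref{thm:sphere}]
Fix a stereographic coordinate $z$ with $p_N$ at infinity. Then $M$ is a disc centred at the origin, with $N-1$ holes. For $j<N$ let $w_j$ be the coordinate of $p_j$, which need not be the Euclidean centre of the hole. Define $h$ by \eqref{eq:h} with these $N-1$ points, so that $\mu=\widehat\Phi/2\pi$, and pass to the gauge $\alpha=\alpha_h$. This form is defined on $\Sb^2\setminus\{p_1,\dots,p_N\}$ and is closed in and near the punctured holes.

Let $u\in L^2$ solve $Du=0$ on $M$ and put $v=W^{1/2}u$. By \eqref{eq:conformal} and Lem.~\ref{le:key}, the APS condition on $\p\Omega_N$ says that $v$ extends to a solution that is tame at $\infty$.

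For $j<N$ we apply \eqref{eq:conformal} and Lem.~\ref{le:key} in a stereographic coordinate with origin at $p_j$. The APS condition on $\p\Omega_j$ then says that $u$ extends to $\Omega_j\setminus\{p_j\}$ as a solution of $Du=0$ with
\[
|u^+|=o(\delta^{-1/2})\,,\qquad|u^-|=O(\delta^{-1/2})\,,\qquad\delta=\mathrm{dist}(\,\cdot\,,p_j)\to0\,.
\]
This statement refers to no coordinate or frame. In the coordinate $z$ we have $\delta\asymp|z-w_j|$ and $W\asymp1$ near $w_j$, so it says that $v$ extends to a solution that is tame at $w_j$.

Hence $u\mapsto v$ identifies the zero modes with the solutions counted in Prop.~\ref{prop:count}.
\end{proof}

\begin{remark}
The count does not depend on which hole is numbered last. By Stokes' theorem, $k=\frac1{2\pi}\big(\Phi_0+\sum_{j=1}^N\Phi_j'\big)$ is an integer. As $\frac{\widehat\Phi}{2\pi}+\frac12=k+\frac12-\frac{\Phi_N'}{2\pi}$ lies in $(k,k+1]$, there are $|k|$ zero modes.
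\end{remark}

\section{Conclusion}

All three theorems follow from one local statement, Lem.~\ref{le:key}, and a count of polynomials. The plane and the disc differ only in the decay required at infinity, where the critical rates are $|z|^{-1}$ and $|z|^{-1/2}$ respectively. On the disc and on the sphere the proof also gives the index, namely the integer $m$ of Prop.~\ref{prop:count}, without use of the index theorem. Lem.~\ref{le:key} relies on the rotational symmetry of each boundary component, and we make no claim about holes of other shapes.

\end{document}
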